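\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\bf $E_D$ duality from classical M2-brane solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\centerline{\bf Abstract}
\vspace{0.4cm}

We study when U-duality takes one classical M2-brane to another. In every target dimension $D\ge4$, including the cases $E_9$, $E_{10}$ and $E_{11}$, the spatial diffeomorphism constraints say that the canonical current lies in the highest weight orbit. Suppose that an $E_D$ transform of the world volume currents of a solution in a constant background belongs to a second solution. We prove that, locally on a dense open set, the two are related by an affine map, or both are catenoids, or the first is invariant under a null translation. Both exceptions occur. For SL(5) we find the finite transformation in closed form. It acts conformally on the Gauss map, and we solve its integrability condition completely. The pulsating sphere is mapped to itself with a shifted phase.

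\section{Introduction}

T-duality of the classical string has two aspects. It preserves the Virasoro constraints, and it takes solutions to solutions by rotating field equations into Bianchi identities \cite{Duff}. Duff and Lu proposed that U-duality acts on the membrane in the same manner \cite{DL}. For the membrane, however, the two aspects are not equivalent.

The covariance of the constraints is well established. Hatsuda and Kamimura showed that in four dimensions the diffeomorphism constraints of a M2-brane form a SL(5) vector, and that the Hamiltonian is SL(5) invariant in a suitable gauge \cite{HK}. They went on to the M5-brane and SO(5,5) \cite{HK2}. Osten extended the Hamiltonian formulation to the groups up to $E_8$ \cite{Osten}, and recent work includes exotic branes \cite{OO}. Covariant forms of the equations of motion are discussed in \cite{SC,West2}.

The action on solutions is less well understood. Obstructions were found in \cite{PS,LO}. Duff, Lu, Percacci, Pope, Samtleben and Sezgin traced them to the non-integrability of the infinitesimal transformation of $dx$ \cite{Revisited}; see also \cite{HL,SU}. They concluded that the full group acts on the space-filling membrane in three dimensions, but that in four dimensions only ${\rm GL}(4)\ltimes\R^4$ acts on the set of all solutions. As far as we know, it has remained open which solutions do have a dual, and what happens for finite transformations and for the larger groups.

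In this paper we address these questions for constant backgrounds. The conserved currents of a string,
\begin{equation}
\big(G_{mn}*dx^n+B_{mn}dx^n,\ dx^m\big),
\end{equation}
are closed one-forms, so every rotation of them can be integrated to new coordinates $x'$. The currents of a M2-brane are instead closed two-forms,
\begin{equation}
K=(P_m,J^{mn})=\Big(G_{mn}*dx^n+\tfrac12C_{mnl}\,dx^n\wedge dx^l,\ \ dx^m\wedge dx^n\Big).
\label{K}
\end{equation}
We call $x'$ dual to $x$ if $K'=gK$ for a duality transformation $g$ which also relates the two backgrounds. The precise definition is (\ref{dual}). Two kinds of solution play a special role.
\begin{itemize}
\item A \emph{catenoid} with axis $b\neq0$ is a solution of the form $(x-x_0)^2=\Phi(b\cdot x)$ in a four-dimensional Minkowski subspace.
\item A \emph{null wave} is a solution to which a constant null vector is everywhere tangent. Flat membranes are included.
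\end{itemize}

\begin{theorem}\label{main}
Let $D\ge4$, and let $x'$ be dual to $x$ by an element of $E_D(\R)$. Every non-empty open subset of the world volume contains a non-empty open subset on which one of the following holds:
\begin{itemize}
\item[(a)] $x'$ is an affine function of $x$;
\item[(b)] $x$ and $x'$ are catenoids;
\item[(c)] $x$ is a null wave.
\end{itemize}
Conversely, every catenoid locally has duals which are not affine functions of $x$, and so do some null waves.
\end{theorem}

The case $D=11$ covers the U-duality groups of all tori, since these are subgroups of $E_{11}$. For SL(5) we obtain a necessary and sufficient condition for each group element separately (Theorem \ref{four}).

Several of our tools are borrowed. The relation between half-BPS charges and the highest weight orbit is familiar, see e.g.\ \cite{BRR}. We describe weights by the lattice used in \cite{INV}, and the identities (\ref{noether}) are the classical equations for plane Cremona maps \cite{AC}. The action on the Gauss map is a three-dimensional analogue of Goursat's transformation of minimal surfaces \cite{Goursat}. The catenoids themselves are known solutions \cite{CT,Hoppe}.

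Section 2 fixes the currents and their geometric transformations. In section 3 we write the constraints in an $E_D$ invariant form for all $D$ and define dual solutions. In section 4 we solve the problem for SL(5). In section 5 we reduce the general case to the Weyl group and prove Theorem \ref{main}.

\section{Currents for a M2-brane}

The bosonic action with unit tension is
\begin{equation}
I=\int_M\big(-\sqrt{-h}\,d^3\sigma+x^*C\big),\qquad h=x^*G .
\end{equation}
The target is $V=\R^D$, with a constant metric $G$ of signature $(-+\dots+)$ and a constant three-form $C$. By a membrane we mean a smooth timelike immersion $x:M\to V$ of an oriented three-manifold which solves $\Delta x=0$. Its tangent space is denoted by $T\subset V$. All arguments are local, and we shrink $M$ to a smaller non-empty open set whenever convenient.

The two-form $K$ in (\ref{K}) takes values in
\[
\cF=V^*\oplus\Lambda^2V .
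\]
The field equation and the Bianchi identity together read $dK=0$. With the appropriate sign of $*$, the pull-back of $K$ to a spacelike slice is $Z\,d^2\sigma$. Here $Z=(p,j)$ is the basis of \cite{HK}, formed from the canonical momentum $p_m$ and the bivector $j=\partial_1x\wedge\partial_2x$. The constraints are
\begin{gather}
{\cal H}_i=p_m\partial_ix^m=0,\qquad {\cal H}_\perp=\tfrac12\langle Z,Z\rangle=0,\nonumber\\
\langle Z,Z\rangle=G^{mn}\tilde p_m\tilde p_n+\tfrac12G_{mk}G_{nl}\,j^{mn}j^{kl},\qquad \tilde p=p-C\cdot j ,
\label{constraints}
\end{gather}
where $(C\cdot j)_m=\frac12C_{mnl}j^{nl}$.

The current $J$ determines $dx$ up to sign. Indeed, for $V$-valued one-forms $\theta,\theta'$ of rank three,
\begin{equation}
\theta'\wedge\theta'=\pm\,\theta\wedge\theta\quad\Longrightarrow\quad\theta'=\pm\theta .
\label{root}
\end{equation}
The reason is that $\theta$ and $\theta'$ have the same image, and $\theta^{-1}\theta'$ preserves every plane and is therefore a scalar.

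We call a transformation of $\cF$ \emph{geometric} if, up to an overall sign, it has the form
\begin{equation}
(p,j)\ \to\ \big(\mu\,L^{-T}(p+A\cdot j),\ \Lambda^2L\,j\big),\qquad L\in{\rm GL}(D),\quad A\in\Lambda^3V^*,\quad\mu\ne0 .
\label{geom}
\end{equation}
The map (\ref{geom}) takes the current of $x$ to that of $Lx$ in the background
\[
G'=|\mu|^{2/3}(L^{-1})^*G,\qquad C'=\mu\,(L^{-1})^*(C+A),
\]
with the orientation reversed if $\mu<0$. It multiplies $\langle Z,Z\rangle$ by a constant, and it preserves catenoids and null waves. Every constant background can be brought to $G=\eta$, $C=0$ in this way.

\section{$E_D$ invariance of M2 constraints}

Take the lattice with orthogonal basis $H,\lambda_1,\dots,\lambda_D$, where $H^2=1$ and $\lambda_a^2=-1$. The vectors
\begin{equation}
\alpha_0=\lambda_1+\lambda_2+\lambda_3-H,\qquad\alpha_a=\lambda_{a+1}-\lambda_a\quad(1\le a<D)
\end{equation}
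are the simple roots of $E_D$. The Weyl group is generated by the reflections $\mu\to\mu+(\mu\cdot\alpha_i)\alpha_i$. It preserves the inner product and the vector $3H-\sum_a\lambda_a$. Since $H$ is dominant, its stabilizer is the permutation group $S_D$ \cite[Prop.~3.12]{Kac}.

Let $\cR$ be the irreducible real module with highest weight $\lambda_D$. It is the $\bf10$ of SL(5) for $D=4$ and the vector representation of $E_{11}$ for $D=11$. Every weight $\mu$ of $\cR$ has a non-negative \emph{level} $\mu\cdot H$. The first levels are \cite{West1}
\begin{equation}
\begin{array}{c|c|c}
\text{level}&\text{space}&\text{weights}\\\hline
0&V^*&\lambda_a\\
1&\Lambda^2V&H-\lambda_a-\lambda_b\\
2&\Lambda^5V&2H-\lambda_{a_1}-\dots-\lambda_{a_5}
\end{array}
\label{levels}
\end{equation}
These weights have multiplicity one and are Weyl images of $\lambda_D$. We identify $\cF$ with the sum of levels 0 and 1.

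By $\cE=E_D(\R)$ we mean the group generated on $\cR$ by the real root subgroups and the real torus of the lattice. It contains the non-zero scalars. Let $\cP$ be the subgroup generated by the torus and the root subgroups of level $\le0$. It contains the Borel subgroup $\cal B$, never raises the level, and acts on $\cF$ by the geometric transformations. We use the Bruhat decomposition, which holds for all $D$ \cite{PK}:
\begin{equation}
\cE=\bigcup_w{\cal B}\,\dot w\,{\cal B}.
\label{bruhat}
\end{equation}
Here $\dot w$ represents the Weyl group element $w$ and maps the weight space of $\mu$ onto that of $w\mu$.

Let $\cal C$ be the $\cE$-orbit of a highest weight vector. By (\ref{bruhat}), an element of $\cal C$ is the image under $\cal B$ of a vector of weight $w\lambda_D$, and its top level is the level of $w\lambda_D$. If it lies in $\cF$, it is therefore a geometric transform of a basis vector of $\cF$. The basis vectors satisfy $j\wedge j=0$ and $p_mj^{mn}=0$, and (\ref{geom}) preserves this pair of conditions.

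Conversely, suppose that $Z\ne0$ satisfies both conditions. If $j=0$, then $Z$ is a ${\rm GL}(D)$ transform of a basis vector. Otherwise we can arrange $j=e_1\wedge e_2$ and $p_1=p_2=0$, and the shift $A=-p\wedge e^1\wedge e^2$ removes $p$. Thus, for non-zero $Z\in\cF$,
\begin{equation}
Z\in{\cal C}\quad\Longleftrightarrow\quad j\wedge j=0,\quad p_mj^{mn}=0 .
\label{orbit}
\end{equation}
For an immersion the first condition is an identity, and the second is equivalent to ${\cal H}_i=0$. The diffeomorphism constraints are therefore the $E_D$ invariant statement $Z\in\cal C$, for every $D$. For $D=4$ the right side of (\ref{orbit}) is the SL(5) vector of \cite{HK}.

The generalized metric on $\cR$ is obtained from its Minkowski value by a vielbein in $\cP$. Its restriction to $\cF$ is consequently a constant multiple of $\langle\,,\rangle$, and ${\cal H}_\perp=0$ says that $Z$ is null.

Now let $x$ and $x'$ be membranes defined on the same $M$, each with its own orientation and constant background. Let $\cS\subset\cF$ be the span of all values of $K$. We say that $x'$ is \emph{dual} to $x$ by $g\in\cE$ if
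\begin{equation}
K'=gK,\qquad\langle gZ,gZ\rangle'={\rm const}\cdot\langle Z,Z\rangle\quad\text{for }Z\in\cS ,
\label{dual}
\end{equation}
with a non-zero constant. The first condition is that of Duff and Lu. It is equivalent to $Z'=gZ$ on every spacelike slice. The second holds automatically when $g$ carries one generalized metric to the other.

\section{SL(5) duality}

\subsection{SL(5) duality transformation from M2 Gauss map}

For $D=4$ we have $\cR=\cF$. Following \cite{HK}, put $Z_{\sharp m}=p_m$ and $Z_{mn}=\frac12\epsilon_{mnpq}j^{pq}$, so that $\cE$ acts by $\pm\Lambda^2{\rm GL}(5)$. In this section $g$ relates the generalized metrics of the two backgrounds on all of $\cF$, up to a constant. We bring both backgrounds to $G=\eta$, $C=0$.

Regard $Z$ as a bivector in ${\mathbb V}=V\oplus\R e_\sharp$, where $e_\sharp^2=-1$. This space has signature $(3,2)$, and $\langle\,,\rangle$ is minus the induced metric on $\Lambda^2\mathbb V$. A linear map of $\mathbb V$ which preserves the induced metric up to a factor also preserves the metric up to a factor, by the argument used for (\ref{root}). Hence
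\begin{equation}
g=\kappa\,\Lambda^2O,\qquad O\in{\rm O}(3,2),\qquad O^{-1}e_\sharp=c\,e_\sharp-b ,
\label{O}
\end{equation}
with a constant $\kappa\neq0$, a vector $b\in V$ and $c^2=1+b^2$. The transformation is geometric exactly when $b=0$.

Let $n$ be the unit normal of the membrane. For one choice of its sign, the four-dimensional dual of $J$ is $(*dx)\wedge n$. The ten currents then combine into
\begin{equation}
K=(*dx)\wedge N,\qquad N=n+e_\sharp,\qquad N^2=0 ,
\label{KN}
\end{equation}
where the wedge is taken in $\mathbb V$. The values of $K$ at a point span $N\wedge N^\perp$, so they determine the null line of $N$. A dual membrane must therefore satisfy
\begin{equation}
ON=fN',\qquad f=c+b\cdot n\ne0 ,
\end{equation}
where $f$ is read off from the $e_\sharp$ component. For $X\in T$ define
\[
RX=O\Big(X-\frac{b\cdot X}{f}N\Big).
\]
This vector has no $e_\sharp$ component, and $R$ is an isometry from $T$ onto the orthogonal complement of $n'$ in $V$. Differentiating $N'=ON/f$ gives $dn'=R\,dn/f$. Thus $O$ acts on the Gauss map as a conformal transformation of de Sitter space.

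From (\ref{KN}) we have $gK=\kappa f\,(R*dx)\wedge N'$, so a dual obeys $*'dx'=\kappa f\,R*dx$. Up to sign, $*dx$ is the dual of $dx\wedge dx$ in $T$. Hence (\ref{root}) gives the finite transformation
\begin{equation}
dx'=\pm|\kappa f|^{1/2}\,O\Big(dx-\frac{N}{f}\,dt\Big),\qquad t=b\cdot x .
\label{finite}
\end{equation}
Conversely, suppose that $f\neq0$ and that the right side is closed. Its primitive is a timelike immersion with normal $n'$. With the corresponding orientation its current is $\pm gK$, which is closed. It is then a membrane dual to $x$ by $g$ or by $-g$.

\subsection{Integrability of the transformation}

Up to a non-zero factor and the constant matrix $O$, the exterior derivative of (\ref{finite}) is
\[
\tfrac12\,df\wedge dx-dn\wedge dt+\frac{N}{2f}\,df\wedge dt .
\]
Its $e_\sharp$ component vanishes only if $df\wedge dt=0$, and the remaining condition is
\begin{equation}
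2\,dn\wedge d(b\cdot x)=d(b\cdot n)\wedge dx .
\label{integrable}
\end{equation}
Contracting (\ref{integrable}) with $b$ gives back $df\wedge dt=0$. So (\ref{integrable}) is the exact integrability condition of the finite transformation, and it is linear in $b$.

Write $dn=S\,dx$. The shape operator $S$ is symmetric, and it is traceless by the field equation. Let $\beta$ be the tangential part of $b$, so that $dt=\beta\cdot dx$ and $df=S\beta\cdot dx$. Where $\beta=0$, equation (\ref{integrable}) is empty. Where $\beta\ne0$, the condition $df\wedge dt=0$ gives $S\beta=a\beta$ for some function $a$, and (\ref{integrable}) becomes $(2S+a)\,dx\wedge dt=0$. The symmetric operator $2S+a$ thus vanishes on $\beta^\perp$ and is a multiple of $\beta\otimes\beta$. Taking the trace, we find
\begin{equation}
S=\phi\,\big(\beta\otimes\beta-\tfrac13\beta^2\,{\bf1}\big)
\label{shape}
\end{equation}
for some function $\phi$. Substitution shows that (\ref{shape}) also implies (\ref{integrable}).

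Let $b\ne0$. If $\beta$ or $\phi$ vanishes identically, the membrane is flat. Otherwise we may assume that both are non-zero, and there are two cases.

\medskip
\noindent\emph{The case $\beta^2\equiv0$.} Here $S\beta=0$, so $b\cdot n$ is constant. From $\beta=b-(b\cdot n)n$ we get $d\beta=-(b\cdot n)\phi\,\beta\,dt$. Therefore $\beta$ is parallel to a constant null vector $\ell$, and $n$ differs from a constant vector $n_0$ by a multiple of $\ell$. The equation $n\cdot dx=0$ integrates to the plane wave
\begin{equation}
n_0\cdot x=\Phi(\ell\cdot x),\qquad n_0^2=1,\quad\ell^2=n_0\cdot\ell=0,\qquad b\in{\rm span}(n_0,\ell).
\label{wave}
\end{equation}
Conversely, on (\ref{wave}) we have $\beta\propto\ell$ and $S\propto\ell\otimes\ell$, so (\ref{integrable}) holds.

\medskip
\noindent\emph{The case $\beta^2\ne0$.} Put $\rho=-\phi\beta^2/3\ne0$, so that $dn=\rho\,dx+\phi\beta\,dt$. The exterior derivative of this equation, restricted to a level surface of $t$, is $d\rho\wedge dx=0$. Hence $\rho=\rho(t)$.

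It follows that $z=x-n/\rho$ is also a function of $t$, and that its derivative has the form $z'=a_1b+a_2n$. Differentiation along a level surface gives
\[
0=b\,da_1+n\,da_2+a_2\rho\,dx .
\]
On that surface $dx$ is transverse to ${\rm span}(b,n)={\rm span}(\beta,n)$, so $a_2=0$. Thus $x-x_0=\zeta(t)\,b+n/\rho$. Contracting with $b$ shows that $b\cdot n$ is a function of $t$, and then squaring gives
\begin{equation}
(x-x_0)^2=\Phi(b\cdot x).
\label{catenoid}
\end{equation}
Conversely, the unit normal of a membrane (\ref{catenoid}) has the form $n=\rho(t)\big(x-x_0-\zeta(t)b\big)$ with $\rho\neq0$. So $S=\rho$ on $\beta^\perp$, and a symmetric traceless operator with this property is (\ref{shape}) with $\phi\beta^2\ne0$. We have proved the following.

\begin{theorem}\label{four}
Let $D=4$ and let $g$ in (\ref{O}) be non-geometric. Where $f\neq0$, a membrane locally has a dual by $g$ or $-g$ if and only if (\ref{integrable}) holds, and the dual is given by (\ref{finite}). Locally on a dense open set, the solutions of (\ref{integrable}) are exactly the flat membranes, the plane waves (\ref{wave}) and the catenoids with axis $b$.
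\end{theorem}

The Gauss map of a catenoid has rank three, and so does that of its dual. The dual has a dual of its own, by $g^{-1}$, so it is again a catenoid.

This map between catenoids is not affine. If $x'=Lx+{\rm const}$, then $L^*\eta-|\kappa f|\eta$ vanishes on the hyperplane $T$ and has zero determinant. Then $|\kappa f|$ is a root of a fixed polynomial and is constant. But on a catenoid $df=\frac23\phi\beta^2\,dt\ne0$.

For the plane wave, take $b$ to be a non-zero multiple of $n_0$ and put $s=\ell\cdot x$. Then $f$ is constant and $n=n_0-\Phi'(s)\ell$. The primitive of (\ref{finite}) is an affine function of $x$ plus a non-zero multiple of $O\ell\int\Phi'(s)^2ds$. It is not affine unless the wave is flat.

Both examples embed in any dimension $D$, by letting ${\rm SL}(5)\subset\cE$ act on the four directions which contain the membrane. This proves the last sentence of Theorem \ref{main}.

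\subsection{Duality of the spherical M2-brane}

Catenoids are invariant under the stabilizer of their axis, which is SO(3), SO(2,1) or the Euclidean group of the plane. A null axis gives Hoppe's solution $x^2\propto(b\cdot x)^6$ \cite{Hoppe}. A timelike axis gives the pulsating sphere \cite{CT}, with $(dr/dx^0)^2=1-(r/r_0)^4$. We parameterize it by a unit three-vector $\hat r$ and a phase $|\psi|<\pi/2$:
\begin{equation}
x^k=r\,\hat r^k,\qquad r^2=r_0^2\cos\psi,\qquad dx^0=\frac{r_0^2}{2r}\,d\psi .
\end{equation}
The induced metric is $r^2(-\frac14d\psi^2+d\Omega^2)$. Put ${\cal A}=\hat r\times d\hat r$. For one choice of orientation the currents are
\begin{align}
P_k&=\tfrac12r_0^2\,d(\sin\psi\,{\cal A}_k),&
\tfrac12\epsilon_{kil}J^{il}&=\tfrac12r_0^2\,d(\cos\psi\,{\cal A}_k),\nonumber\\
P_0&=r_0^2\,{\rm vol}_{S^2},&
J^{0k}&=\tfrac12r_0^2\,d\psi\wedge d\hat r^k .
\end{align}
The SL(2) duality of the three spatial directions acts on the first line as on a doublet, and it fixes the second line. Its SO(2) subgroup is therefore the shift
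\[
\psi\to\psi+\vartheta ,
\]
valid as long as both phases lie in $(-\pi/2,\pi/2)$. This non-geometric duality maps the sphere to itself at a different stage of its pulsation. The currents remain regular at $\psi=\pm\pi/2$, where the embedding collapses.

\section{$E_D$ duality}

\subsection{Reduction to the Weyl group}

We now prove the first part of Theorem \ref{main}. By (\ref{bruhat}), geometric transformations of $x$ and $x'$ reduce (\ref{dual}) to
\[
K'=\pm\dot wK .
\]
Write $w^{-1}H=\delta H-\sum_am_a\lambda_a$. We call $\delta$ the degree, and we permute the coordinates so that $m_1\ge m_2\ge\cdots$. These integers determine $w$ up to a permutation, which is geometric. Invariance of $H^2$ and of $3H-\sum\lambda_a$ gives
\begin{equation}
\sum_am_a^2=\delta^2-1,\qquad\sum_am_a=3\delta-3 .
\label{noether}
\end{equation}
The images under $w$ of the weights (\ref{levels}) have levels
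\begin{equation}
m_a\ge0,\qquad\delta-m_a-m_b\ge0,\qquad2\delta-m_{a_1}-\dots-m_{a_5}\ge0 .
\label{positive}
\end{equation}
For degrees $1$, $2$ and $3$, the non-zero $m_a$ are forced by (\ref{noether}) to be none, $(1,1,1)$ and $(2,1,1,1,1)$ respectively.

Since $K'$ has no components above level one,
\begin{equation}
P_a=0\quad\text{unless }m_a\le1,\qquad\quad J^{ab}=0\quad\text{unless }m_a+m_b\in\{\delta-1,\delta\}.
\label{support}
\end{equation}
If $dx^a,dx^b,dx^c$ are independent at a point, then $J^{ab}$, $J^{bc}$ and $J^{ca}$ are all non-zero there. Up to order, (\ref{support}) leaves only
\begin{equation}
(m_a,m_b,m_c)=
\begin{cases}
(k,k,k)\ \text{ or }\ (k+1,k,k),&\delta=2k+1,\\
(k,k,k)\ \text{ or }\ (k,k,k-1),&\delta=2k .
\end{cases}
\label{triples}
\end{equation}
Any one or two independent $dx^a$ can be completed to such a triple. Membranes which lie in a four-dimensional affine subspace will be left to section \ref{last}.

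\subsection{Odd degree}

Let $\delta=2k+1$. By (\ref{triples}), $dx^a=0$ unless $m_a\in\{k,k+1\}$. If there are at most four such indices, the membrane lies in four dimensions. If there are five or more, (\ref{positive}) gives $4k+2\ge5k$, so $k\le2$. For $k=2$, five of the $m_a$ must equal 2, and (\ref{noether}) then says that exactly six equal 2 and the rest vanish. We treat the three resulting cases, without any assumption on the dimension in which the membrane lies.

\medskip
\noindent\emph{Degree one.} We may take $w=1$. Then $J'=\pm J$, and (a) follows from (\ref{root}).

\medskip
\noindent\emph{Degree five, with $m_1=\dots=m_6=2$.} We may take $w$ to be the reflection in the root $\alpha=2H-\lambda_1-\dots-\lambda_6$. The weights $\mu=H-\lambda_a-\lambda_b$ which occur in $J$ have $a,b\le6$. They are orthogonal to $\alpha$, and $\mu-\alpha$ has negative level. So the SL(2) of $\alpha$ acts trivially on them. No $m_a$ equals 1, so no momentum is sent to level one. Again $J'=\pm J$, and (a) holds.

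\medskip
\noindent\emph{Degree three.} We take $w$ to be the product of the commuting reflections in $H-\lambda_1-\lambda_2-\lambda_3$ and $H-\lambda_1-\lambda_4-\lambda_5$. Only $s=x^1$ and $y=(x^2,\dots,x^5)$ vary. In this paragraph and the rest of the subsection, $b,c,e$ run over $2,\dots,5$. Acting on the weights, $w$
\begin{itemize}
\item exchanges the four $p_b$ with the four $j^{1b}$, and sends $p_1$ to level two;
\item exchanges $j^{23}$ with $j^{45}$, and fixes the other four $j^{bc}$.
\end{itemize}
The components of $J'$ with an index above 5 vanish, so only $x'^1$ and $y'=(x'^2,\dots,x'^5)$ vary. Moreover
\begin{equation}
P_1=0,\qquad dy'\wedge dy'=\Theta(dy\wedge dy),
\label{three}
\end{equation}
for a constant invertible map $\Theta$ of $\Lambda^2\R^4$.

By (\ref{orbit}), $\Theta$ preserves the quadric of simple bivectors. This quadric contains two connected families of three-dimensional subspaces: those of the form $\Lambda^2U$ with $\dim U=3$, and those of the form $v\wedge\R^4$. The map $\Theta$ sends $\Lambda^2{\rm span}(e_2,e_3,e_4)$ to $e_4\wedge\R^4$, so it exchanges the families. If $dy$ had rank three, then by (\ref{three}) so would $dy'$, and the images of $dy\wedge dy$ and $dy'\wedge dy'$ would both belong to the first family. This is impossible. So $dy$ has rank two, and $e_1$ is everywhere tangent. If $e_1$ is null, (c) holds.

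Suppose that $e_1$ is not null. The roots $\lambda_b-\lambda_1$ and $\lambda_b+\lambda_c+\lambda_e-H$ have non-positive level both before and after applying $w$. Their subgroups therefore act geometrically on both membranes, and we use them to set $G_{1b}=0$ and $C_{bce}=0$. The world volume is now the orthogonal product of the $s$-line and a minimal surface $y:\Sigma\to\R^4$. In conformal coordinates,
\[
y=y_+(z)+y_-(\bar z),
\]
where the derivatives $\dot y_\pm$ are null. The coordinates $z,\bar z$ are complex conjugates if $e_1$ is timelike, and they are real if $e_1$ is spacelike.

The equation $P_1=0$ says that the area form of $\Sigma$ is the pull-back of a constant two-form. It can be written as
\begin{equation}
(G+B)\big(\dot y_+(z),\dot y_-(\bar z)\big)=0 ,
\label{calib}
\end{equation}
with a constant antisymmetric $B$, which is imaginary in the complex case. Here $z$ and $\bar z$ can be varied independently, in the complex case by analyticity. Let $U_\pm$ be the spans of the values of $\dot y_\pm$. By (\ref{calib}), $U_+\cap U_-$ is totally null for $G$.

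In the real case, suppose that neither $\dot y_+$ nor $\dot y_-$ has a constant direction. Each of $U_\pm$ then contains infinitely many null directions and has dimension at least three. Their intersection would contain a totally null plane, which is impossible in Lorentzian signature. So (c) holds.

In the complex case, $U_+\cap U_-$ is stable under conjugation and $G$ is positive on $\R^4$, so the intersection is zero. The Hodge star of $\Sigma$ multiplies $dy_\pm$ by opposite constants. It therefore acts on $dy$ as a constant matrix. The $P_b$ are thus constant combinations of the $ds\wedge dy^c$, and we obtain
\[
dx'^1\wedge dy'=ds\wedge Q\,dy
\]
with a constant matrix $Q$. By (\ref{three}), $dy'$ has rank two and annihilates $\partial_s$. Write $dx'^1=a\,ds+\chi$ with $\chi(\partial_s)=0$. Then $\chi\wedge dy'=0$ and $a\,dy'=Q\,dy$. The first equation gives $\chi=0$, so $a$ depends only on $s$. The second shows that $a$ does not depend on $s$. Hence $a$ is a constant, non-zero because $x'$ is an immersion, and (a) holds.

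\subsection{Even degree}

Let $\delta=2k$, and let $W$ be spanned by the $e_a$ with $m_a=k$. By (\ref{noether}), $\dim W\le3$. By (\ref{triples}), the projection of $dx$ to $V/W$ has rank at most one. If it vanishes identically, the membrane is flat. Otherwise we may assume that the projection of $x$ is $\gamma(s)$, with $\dot\gamma\ne0$ and $ds\neq0$. The field equation gives
\[
\ddot\gamma\,|ds|^2+\dot\gamma\,\Delta s=0 .
\]
Where $|ds|^2\ne0$ the curve $\gamma$ is straight, and the membrane lies in four dimensions. It remains to consider $|ds|^2\equiv0$. We show that (c) then holds.

The image under $dx$ of the kernel of $ds$ is a degenerate plane in $W$, containing the null vector $dx(\nabla s)$. If $W$ is degenerate, it has only one null direction, and we are done. Otherwise $W$ is three-dimensional and Lorentzian, and we write
\[
x=X+\gamma(s),\qquad X\in W,\quad\gamma\in W^\perp .
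\]
The induced metric is $h=dX\cdot dX+|\dot\gamma|^2ds^2$. Since $ds$ is null, $h$ has the same determinant as $dX\cdot dX$. The orthonormal components $X^a$ are therefore coordinates on $M$. In these coordinates $\ell_a=\partial_as$ is null and
\[
h^{ab}=\eta^{ab}-|\dot\gamma|^2\ell^a\ell^b .
\]

Put $\omega_a=\frac12\epsilon_{abc}dX^b\wedge dX^c$, with the orientation for which $\omega_a$ is the flat Hodge dual of $dX_a$. For any vector $u$,
\begin{equation}
\epsilon_{abc}\,u^c\,dX^b\wedge ds=(u\cdot\ell)\,\omega_a-\ell_a\,(u\cdot\omega).
\label{cof}
\end{equation}
The components of $P$ along $W$ are then
\begin{equation}
P_a=(c_1+u\cdot\ell)\,\omega_a-\ell_a\,\big(u+|\dot\gamma|^2\ell\big)\cdot\omega .
\label{PW}
\end{equation}
Here $c_1$ is a constant, and $u=u(s)$ is defined by $C(e_a,e_b,\dot\gamma)=\epsilon_{abc}u^c$. A matrix of rank at most one cannot equal a non-zero multiple of the $3\times3$ identity. We may therefore compare the two terms of (\ref{PW}) separately.

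If $\delta\ge4$, then $m_a=k\geq2$ along $W$, and $P_a=0$ by (\ref{support}). This gives $\ell=-u/|\dot\gamma|^2$, which is a function of $s$.

If $\delta=2$, we take $w$ to be the reflection in $\alpha_0$. For $a,b,c\le3<i,l$ it gives
\begin{equation}
J'^{ai}=\pm J^{ai},\qquad J'^{il}=0,\qquad\tfrac12\epsilon_{abc}J'^{bc}=c_2P_a ,
\label{two}
\end{equation}
with a constant $c_2\ne0$. In the present case $J^{ai}=\dot\gamma^i\,dX^a\wedge ds$. The first relation then implies
\[
dx'^a=\nu\,dX^a+v^a\,ds
\]
for some functions $\nu\ne0$ and $v^a$. By (\ref{cof}), the left side of the last relation in (\ref{two}) is $(\nu^2+\nu\,v\cdot\ell)\,\omega_a-\nu\,\ell_a(v\cdot\omega)$. Comparison with (\ref{PW}) yields
\[
\nu v=c_2\big(u+|\dot\gamma|^2\ell\big),\qquad\nu^2=c_1c_2 .
\]
Thus $\nu$ is constant, and closedness of $dx'^a$ makes $v$ a function of $s$. Again $\ell$ is a function of $s$.

In both cases $ds=\ell_a(s)\,dX^a$ is closed, so $\dot\ell$ is parallel to $\ell$. The null tangent vector $dx(\nabla s)=\ell$ has a constant direction, and (c) holds.

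\subsection{M2-branes in four dimensions}\label{last}

Finally, let the membrane lie in a translate of a four-dimensional subspace $V_4$, which is necessarily Lorentzian. Regarded as a membrane in $V_4$, it has ten currents of the form (\ref{KN}).

Suppose first that these obey a constant linear relation. Then there is a non-zero $\xi\in\mathfrak{so}(3,2)$ such that $\xi N$ is orthogonal to $N^\perp$ at every point. So $N$ stays in one eigenspace $Y$ of $\xi$. The kernel of $\xi$ has dimension at most three, and its other real eigenspaces are totally null. Since $\mathbb V$ has no totally null three-space, the null directions of $Y$ form a set of dimension at most one, and $Y$ contains at most two totally null planes.

It follows that $S$ has rank at most one. Being symmetric and traceless, it is either zero, so that the membrane is flat, or a non-zero multiple of $\ell\otimes\ell$ with $\ell$ null. In the second case ${\rm span}(N,\ell)$ is a totally null plane in $Y$, so it is constant. Its intersection with $V_4$ is the line of $\ell$, which is then constant too. Hence (c) holds.

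If there is no such relation, then
\begin{equation}
\cS=\{(\tilde p+C\cdot j,\ j):\ \tilde p\in G(V_4),\ j\in\Lambda^2V_4\}.
\label{span}
\end{equation}
By (\ref{support}), the covectors in $G(V_4)$ involve only coordinates with $m_a\le1$. These covectors separate the points of $V_4$, so four such coordinates restrict to a basis of $V_4^*$. Every pair among the four occurs in $\Lambda^2V_4$, and (\ref{support}) gives $\delta-1\le m_a+m_b\le2$. Degrees one and three have already been treated, which leaves $\delta=2$.

In that case $\Lambda^2V_4$ has no component with both indices above 3, so $V_4\supset{\rm span}(e_1,e_2,e_3)$. A transformation in ${\rm GL}(D-3)$, which commutes with $\dot w$, makes $V_4={\rm span}(e_1,\dots,e_4)$. By (\ref{two}), $x'$ also lies in a translate of $V_4$. The ten currents with indices at most 4 are transformed among themselves by $\dot w\in{\rm SL}(5)$.

On (\ref{span}), the form $\langle\,,\rangle$ equals the four-dimensional generalized metric of these ten components, and the same is true for $x'$. By (\ref{dual}), $\dot w$ thus relates the two four-dimensional generalized metrics, and section 4 applies. If $b=0$, then (\ref{finite}) is affine. If $b\neq0$, Theorem \ref{four} and the remark after it give (b) or (c). This completes the proof of Theorem \ref{main}.

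\section{Summary and discussion}

The SL(5) covariance of the M2-brane constraints extends to $E_D$ in every dimension, where they say that $Z$ is a null vector in the highest weight orbit. On solutions the group acts far more rigidly. Apart from null waves, the only membranes with non-affine duals are the catenoids, even when the whole of $E_{11}$ is allowed. For SL(5) the currents factorize through the null vector $N$, the finite transformation is (\ref{finite}), and its integrability reduces to the single equation (\ref{integrable}).

That equation also shows why strings are different. For a world sheet in three dimensions the factor $|f|^{1/2}$ in (\ref{finite}) is replaced by $f$, and (\ref{integrable}) becomes $dn\wedge dt=df\wedge dx$. In two dimensions the difference of the two sides is proportional to ${\rm tr}\,S$, so it vanishes on every solution. The resulting map is the Lorentzian form of Goursat's transformation.

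Our result has definite limits. For $D>4$ we have not determined which null waves admit non-affine duals. We have also required $Z'=gZ$ on every slice. T-duality of a membrane wrapped on a circle holds in a weaker sense, on the slices which contain the circle \cite{HL}, and dualities along a single foliation are not classified here. Curved backgrounds, fermions and transformations which turn a M2-brane into a M5-brane are outside the theorem. Since (\ref{bruhat}) and (\ref{noether}) do not depend on the brane, the M5-brane is a natural next case for the same method.

\begin{thebibliography}{99}
\bibitem{Duff} M.~J.~Duff, ``Duality rotations in string theory,'' Nucl.\ Phys.\ B335 (1990) 610.
\bibitem{DL} M.~J.~Duff and J.~X.~Lu, ``Duality rotations in membrane theory,'' Nucl.\ Phys.\ B347 (1990) 394.
\bibitem{HK} M.~Hatsuda and K.~Kamimura, ``SL(5) duality from canonical M2-brane,'' arXiv:1208.1232.
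\bibitem{HK2} M.~Hatsuda and K.~Kamimura, ``M5 algebra and SO(5,5) duality,'' arXiv:1305.2258.
\bibitem{Osten} D.~Osten, ``Currents, charges and algebras in exceptional generalised geometry,'' arXiv:2103.03267; ``On the universal exceptional structure of world-volume theories in string and M-theory,'' arXiv:2402.10269.
\bibitem{OO} J.~O'Connor and D.~Osten, ``Duality-covariant particles and exotic branes,'' arXiv:2606.26504.
\bibitem{SC} C.~Strickland-Constable, ``Classical worldvolumes as generalised geodesics,'' arXiv:2102.00555.
\bibitem{West2} P.~West, ``E11, brane dynamics and duality symmetries,'' arXiv:1801.00669.
\bibitem{PS} R.~Percacci and E.~Sezgin, ``On target space duality in $p$-branes,'' hep-th/9407021.
\bibitem{LO} A.~Lukas and B.~A.~Ovrut, ``U-duality symmetries from the membrane worldvolume,'' hep-th/9704178.
\bibitem{Revisited} M.~J.~Duff, J.~X.~Lu, R.~Percacci, C.~N.~Pope, H.~Samtleben and E.~Sezgin, ``Membrane duality revisited,'' arXiv:1509.02915.
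\bibitem{HL} S.~Hu and T.~Li, ``U-duality transformation of membrane on $T^n$ revisited,'' arXiv:1606.00688.
\bibitem{SU} Y.~Sakatani and S.~Uehara, ``Non-Abelian U-duality for membrane,'' arXiv:2001.09983.
\bibitem{BRR} E.~A.~Bergshoeff, F.~Riccioni and L.~Romano, ``Branes, weights and central charges,'' arXiv:1303.0221.
\bibitem{INV} A.~Iqbal, A.~Neitzke and C.~Vafa, ``A mysterious duality,'' hep-th/0111068.
\bibitem{AC} M.~Alberich-Carrami\~nana, \emph{Geometry of the Plane Cremona Maps}, Lecture Notes in Math.\ 1769, Springer, 2002.
\bibitem{Goursat} E.~Goursat, ``Sur un mode de transformation des surfaces minima,'' Acta Math.\ 11 (1887) 135. For a modern account see U.~Hertrich-Jeromin, E.~Musso and L.~Nicolodi, math/9810157.
\bibitem{CT} P.~A.~Collins and R.~W.~Tucker, ``Classical and quantum mechanics of free relativistic membranes,'' Nucl.\ Phys.\ B112 (1976) 150.
\bibitem{Hoppe} J.~Hoppe, ``Some classical solutions of relativistic membrane equations in 4 space-time dimensions,'' hep-th/9402112.
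\bibitem{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{West1} P.~West, ``$E_{11}$, SL(32) and central charges,'' hep-th/0307098; ``$E_{11}$ origin of brane charges and U-duality multiplets,'' hep-th/0406150.
\bibitem{PK} D.~H.~Peterson and V.~G.~Kac, ``Infinite flag varieties and conjugacy theorems,'' Proc.\ Natl.\ Acad.\ Sci.\ USA 80 (1983) 1778.
\end{thebibliography}

\end{document}
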